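\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\title[Second order equidistribution of Green energy points]{Second Order Equidistribution of Minimal Green Energy Points on Compact Surfaces}
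\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how accurately the minimizers of the Green energy on a compact surface reproduce the uniform measure. Their counting measure has a second term, given by the Laplacian of the Robin function, and the remainder is of optimal order in the Sobolev spaces $W^{s,p}$ for $2/p<s<3$. On every surface which is not flat this fails for $s>4-1/p$, so for $p=1$ the threshold is exactly $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a compact connected Riemannian manifold without boundary, with volume $V$, uniform probability measure $\lambda$ and Laplacian $\Delta=-\div\nabla$. Its Green function is the symmetric zero mean solution of $\Delta_yG(x,y)=\delta_x-V^{-1}$. Beltr\'an, Corral and Criado del Rey \cite{BCC} proposed to distribute points on $\M$ by minimizing
\[
E_G(x_1,\dots,x_N)=\sum_{i\neq j}G(x_i,x_j).
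\]
Their main theorem states that the normalized counting measures of minimizers $\omega_N^*$ converge weak$^*$ to $\lambda$. On $\mathbb S^2$ these are the points of minimal logarithmic energy.

Later, Criado del Rey \cite{Criado} studied the separation of minimizers, and Steinerberger \cite{Stein} bounded their Wasserstein distance to $\lambda$, by $C\sqrt{\log N/N}$ in the case of surfaces. See \cite{MM} for discrepancy on spheres. For a different, exponential, Green energy on Riemann surfaces, Hedenmalm and Xie \cite{HX} obtain an error $O(1/N)$ on $C^2$ functions. For the planar Coulomb gas, local energy bounds were proved in \cite{RS,AS}, and Lebl\'e and Serfaty \cite{LS} identified the term of order $1/N$ in the empirical measure of minimizers.

A fine test of equidistribution is numerical integration in the Sobolev space $W^{s,p}$, with norm $\|f\|_{s,p}=\|(1+\Delta)^{s/2}f\|_{L^p}$. On a surface, no $N$ nodes have worst case error below $cN^{-s/2}$ (see \cite{Bran}). The supremum $s^*$ of the $s$ for which a sequence attains this order when $p=2$ is its \emph{strength}. On numerical evidence, Brauchart, Saff, Sloan and Womersley \cite{BSSW} conjectured that $s^*=3$ for the minimizers on $\mathbb S^2$.

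We will study this question on an arbitrary surface, where $\lambda$ has to be corrected. The \emph{Robin function} of a surface is
\[
\m(x)=\lim_{y\to x}\Big(G(x,y)+\frac1{2\pi}\log d(x,y)\Big),
\]
and we define
\[
\err_{s,p}(\omega_N)=\sup_{\|f\|_{s,p}\le1}\Big|\frac1N\sum_{x\in\omega_N}f(x)-\int_\M f\,d\lambda-\frac1{2N}\int_\M f\,\Delta\m\,\dvol\Big|.
\]

\begin{theorem}[Main]\label{th:main}
Let $\M$ be a compact connected surface, let $\omega_N^*$, $N\ge2$, be minimizers of $E_G$, and let $1\le p\le\infty$.
\begin{enumerate}
\item If $2/p<s<3$, then $\err_{s,p}(\omega_N^*)\le CN^{-s/2}$. Moreover,
\[
\err_{3,p}(\omega_N^*)\le CN^{-3/2}(\log 2N)^C.
\]
\item If $\M$ is not flat and $s>4-1/p$, then $N^{s/2}\err_{s,p}(\omega_N^*)\to\infty$.
\end{enumerate}
The constants depend only on $\M$, $s$ and $p$.
\end{theorem}

Part (1) comes from an estimate valid in every disc, down to the microscopic scale (Theorem \ref{th:local}). By part (2) with $p=1$, the exponent $3$ cannot be raised. For $p>1$ we do not settle the range $3\le s\le4-1/p$, and we do not treat higher dimensions.

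\subsection{Some examples} If $\m$ is not constant, taking $f=\m$ gives
\[
\sum_{x\in\omega_N^*}\m(x)-N\int\m\,d\lambda\longrightarrow\frac12\int|\nabla\m|^2\dvol>0,
\]
so the strength of the minimizers is exactly $2$. This is the case for every metric on the sphere whose curvature $\mathcal K$ is not constant. Indeed, in a stereographic coordinate $G=-\frac1{2\pi}\log|x-y|+h(x)+h(y)$, and \eqref{eq:robin} below gives $\frac12\Delta\m=\mathcal K/4\pi-1/V$. On the round sphere and projective plane $\m$ is constant, and therefore
\[
3\le s^*\le 7/2 .
\]
The conjectured upper bound $s^*\le3$ is not proved here.

\subsection{The method} We use one recent result, the sharp Gaussian minorants for the triangular lattice (Theorem \ref{th:magic}). It is quoted from the preprint \cite{OAI}, where it has a computer--assisted proof. In Section \ref{sec:crystal} we deduce that a minimizer is a slightly strained triangular lattice with few defects. That section combines the linear programming method \cite{CK,PS}, a resummation over bonds in the spirit of Theil \cite{Theil}, and screening as in \cite{RS,AS}. A related rigidity estimate on flat tori has been announced by Muratov and Simon \cite{MS}.

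In Section \ref{sec:slip} we bound the mean shear by sliding the crystal one step along a row. This is Volterra's construction of a pair of dislocations, and the energy gained is the Peach--Koehler work. In Section \ref{sec:proof} a virial identity, the zero temperature form of the Ward identity for Coulomb gases, converts shear into integration error. It also leads to part (2): a smaller error would force the crystal to be so rigid that it could not follow the curvature.

\section{The Green function and its minimizers}

\subsection{Notation and conventions} We write $X=\omega_N^*$, $L=\sqrt N$ and
\[
\mu=\sum_{x\in X}\delta_x,\quad \nu=\mu-N\lambda,\quad u=\sum_{x\in X}G(\cdot,x),\quad \tilde u=u-\tfrac12\m,\quad\tilde\nu=\nu-\tfrac12\Delta\m\,\dvol .
\]
Thus $\Delta u=\nu$ and $\Delta\tilde u=\tilde\nu$. Around any point we take isothermal coordinates on a disc $B_{cL}\subset\R^2=\mathbb C$, scaled so that $N\lambda=\rho\,dx$ with $\rho(0)=1$. In a chart all operators are Euclidean, and $\Delta u=\mu-\rho$. We have $G(x,y)=g(x-y)+H(x,y)$ with $g=-\frac1{2\pi}\log|\cdot|$, where $|\nabla^j\rho|+|\nabla^jH|\le C_jL^{-j}$ for $j\ge1$, and
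\begin{equation}\label{eq:robin}
\m(x)=H(x,x)+\frac1{4\pi}\log\rho(x)+\text{const}.
\end{equation}

We fix a small $\delta>0$, then a large $R_0$, and we work at a scale $R_0\le R\le\delta L$. Put
\[
D=B_{8R},\qquad n=\lceil\log R\rceil,\qquad K=n^2 .
\]
Constants never depend on $N$, $R$, $X$ or the chart. We write $\tO(t)$ for a quantity bounded in modulus by $CK^Ct$, and $h^*(y)$ for the supremum of $|h|$ on $B(y,CK)$. A \emph{bump} on a disc of radius $\ell$ is a smooth scalar or matrix function supported in it with $|\nabla^j\zeta|\le\ell^{-j}$ for $0\le j\le j_0$, where $j_0\ge4$ is fixed. The traceless symmetric part of a matrix $S$ is $S^0$, and $\hat f(\mathbf k)=\int f(x)e^{-2\pi i\mathbf k\cdot x}dx$.

\subsection{The potential of a minimizer} Moving one point at a time, as in the next proof, is a classical device (see \cite{RS}, where it is credited to Lieb).

\begin{lemma}\label{lem:basic} The following hold in $B_{11R}$.
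\begin{enumerate}
\item The points of $X$ are $c_0$--separated, and every disc of radius $1/c_0$ contains one.
\item $|\nabla u|\le C/\dist(\cdot,X)$.
\item There is a number $u_0$ with $\int_{B(y,1)}|u-u_0|\le C\log R$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof} Multiply distances on $\M$ by $L$, and let $\tilde G=G-\frac1{2\pi}\log L=-\frac1{2\pi}\log d+O(1)$. For $x\in X$ the function $u-\tilde G(\cdot,x)$ attains its minimum $a_x$ at $x$. So $h=u-\tilde G(\cdot,x)-a_x$ is nonnegative, vanishes at $x$, and satisfies $\Delta h=\sum_{y\ne x}\delta_y-(1-1/N)\rho$. Green's formula on a unit disc gives $\sum_{y\neq x}\log^+(1/|x-y|)\le C$, which is the separation. By Harnack's inequality, $h+|\nabla h|\le C$ on a disc $B_x$ of small fixed radius around $x$.

For $x'\in X$ and $y\in\partial B_x$ we get $a_{x'}+\tilde G(y,x')\le u(y)\le a_x+C$. Hence $u+\tilde G(\cdot,x)\le a_x+C$ on every $\partial B_{x'}$. This function is subharmonic outside these discs, so there
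\[
\tilde G(\cdot,x)\le u-a_x\le-\tilde G(\cdot,x)+C .
\]
In an empty disc of radius $\ell$ touching $X$ at $x$, this and $\Delta u=-\rho$ force $\ell^2\le C\log(2+\ell)$. This proves (1). The same display and interior estimates give (2) and (3).
\end{proof}

Integrating by parts, after cutting off at unit distance from $\partial D$ in the first case, we obtain
\begin{align}
\Big|\int_D\zeta\,d\nu\Big|&\le CR&&\text{if }|\zeta|+R|\nabla\zeta|\le1,\label{eq:count}\\
\int\zeta\,d\nu&=\tO\Big(\int(\nabla^2\zeta)^*\Big)&&\text{if }\zeta\in C^2_c(D).\label{eq:count2}
\end{align}
A set $Y\subset B_{9R}$ is \emph{admissible} if it satisfies (1) of Lemma \ref{lem:basic} and \eqref{eq:count}, with $\sum_{y\in Y}\delta_y-\rho$ in place of $\nu$.

\subsection{Short range and long range} Let $\phi_0$ be a smooth radial probability density supported in $B_{1/2}$, and define $\phi$ by $\hat\phi(\mathbf k)=\hat\phi_0(n\mathbf k)^n$. It is a probability density supported in $B_{K/2}$, with $\|\nabla^j\phi\|_1\le C_jn^{-j}$. For $|\mathbf k|\ge1/2$, $\hat\phi$ and its derivatives are $O((R|\mathbf k|)^{-j})$ for every $j$. So the nonzero frequencies will be negligible whenever we apply Poisson summation to $\phi$. Set
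\[
W=g-g*\phi*\phi,\quad U=\phi*u,\quad A=-\nabla U,\quad\bar\rho=\phi*\rho,\quad\kappa(x)=-2W*\rho(x)-H(x,x).
\]
By Newton's theorem $W$ vanishes outside $B_K$. Also $\div A=\phi*\mu-\bar\rho$, $|A|\le C$, $|U-u_0|\le C\log R$, and $\nabla^j\kappa=\tO(R^{-j})$ for $j\geq1$. Since $A$ is a gradient, every compactly supported field $v$ satisfies
\begin{equation}\label{eq:maxwell}
\int 2A\cdot(\nabla v)A-|A|^2\div v=-2\int (v\cdot A)\div A .
\end{equation}

\begin{lemma}\label{lem:compare} For any vectors $v(x)$, $x\in X$, vanishing outside $D$,
\begin{equation}\label{eq:EL}
\sum_{x\ne y}\nabla W(x-y)\cdot(v(x)-v(y))+\sum_xv(x)\cdot\big(\nabla\kappa-2\phi*A\big)(x)=0 .
\end{equation}
Let $\mu'$ be a measure of mass $N$, equal to $\mu$ outside $B_{9R}$, made of distinct unit atoms and a bounded density $\mu_c\ge0$ of mass $q$. Let $A'\in L^2$ equal $A$ outside $B_{10R}$, with $\div A'=\phi*\mu'-\bar\rho$. Then
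\begin{equation}\label{eq:compare}
0\le\iint_{x\ne y}W(x-y)\,d(\mu'^{\otimes2}-\mu^{\otimes2})+\int\kappa\,d(\mu'-\mu)+\int\big(|A'|^2-|A|^2\big)+Cq\log R .
\end{equation}
\end{lemma}

\begin{proof} The kernel $G^\flat=G-W$ is smooth in the chart, and $G^\flat(x,x)=H(x,x)+(g*\phi*\phi)(0)$. Since $\Delta W=\delta_0-\phi*\phi$, we have $\int G^\flat(\cdot,y)d\mu(y)=\phi*U-W*\rho$. So \eqref{eq:EL} says that the gradient of $E_G$ vanishes at $X$.

Let $\varsigma=\mu'-\mu$. The difference of the energies $\iint_{x\neq y}G$ of $\mu'$ and $\mu$ equals the first two terms of \eqref{eq:compare} plus
\[
2\int U\,\phi*\varsigma+\iint G^\flat\,d\varsigma\,d\varsigma .
\]
As $\varsigma$ has mass zero, $\int H(\cdot,y)d\varsigma(y)$ is harmonic. So the last term is the Green energy of $\phi*\varsigma=\div(A'-A)$, which is at most $\int|A'-A|^2$. The other term is $2\int A\cdot(A'-A)$.

If $q>0$, it is an integer, and we replace $\mu_c$ by $q$ independent points with law $\mu_c/q$. This changes the expected energy by $-q^{-1}\iint G\,\mu_c\,\mu_c\le-\int G^\flat(x,x)\mu_c+Cq\log R$. The first term on the right is precisely the diagonal contribution of $\mu_c$, which we have already included in $\int\kappa\,d\varsigma$ although only atoms produce it. Minimality of $X$ gives \eqref{eq:compare}.
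\end{proof}

\section{The crystalline structure of minimizers}\label{sec:crystal}

\subsection{Frames and strain} Let $\Lambda=\Z z_1+\Z z_2$, with $z_1=a$, $z_2=ae^{i\pi/3}$ and $a^2=2/\sqrt3$, be the triangular lattice of covolume one. Let $Y$ be admissible.

\begin{definition} The \emph{distortion} $e(x)$ of $x\in Y$ is the infimum of the $t\le1$ such that $\sqrt{\rho(x)}(Y-x)$ has exactly six nonzero points in $B_{3a/2}$, one within $t$ of each vertex of a regular hexagon of radius $a$ centered at $0$. If there is no such $t$, then $e(x)=1$. We set
\[
\E(Y)=R+\sum_{x\in Y\cap D}e(x)^2,\qquad \eps_k(y)=R^{-1/2}+\max_{x\in Y\cap B(y,10k)}e(x),
\]
except that $\eps_k(y)=1$ if $B(y,10k)\not\subset D$. Here $k\ge k_0$, a large constant. A point $x$ is \emph{$k$--good} if $\eps_k(x)\le ck^{-2}$, with $c$ small.
\end{definition}

Both $\sum_{Y\cap D}\eps_k^2$ and $\int_D\eps_k^2$ are at most $Ck^2\E(Y)$. In particular, at most $Ck^6\E(Y)$ points of $Y\cap D$ are not $k$--good.

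A \emph{frame} $\xi$ at a point $x$ of small distortion is an ordered pair of adjacent neighbours $\xi(z_1),\xi(z_2)$. There are twelve frames at $x$. Let $M_\xi$ be the linear map with $M_\xi z_j=\xi(z_j)-x$. The hexagons of two neighbours share an edge direction, so near $x$ they are translates of each other up to $O(\eps_k(x))$. If $x$ is $k$--good, induction on $|z|$ thus gives for each $z\in\Lambda\cap B_{8k}$ a unique $\xi(z)\in Y$ with
\[
|\xi(z)-x-M_\xi z|\le C|z|^2\eps_k(x),
\]
and these points exhaust $Y\cap B(x,7k)$. We denote by $\tau_z\xi$ the frame $\xi(z+\cdot)$ at $\xi(z)$. The map $\tau_z$ is injective.

Let $\cO$ be the union of the triangles spanned by the frames at $k_0$--good points. Their interiors are disjoint, and each triangle is spanned by six frames. The \emph{strain} is the small symmetric matrix $S(y)$ given on each triangle by $(I+S)^2=\rho(y)M_\xi M_\xi^T$. We put $S=0$ off $\cO$. A triangle has $\rho$--area $\frac12(1+\tr S)+O(\eps_{k_0}^2)$, and a good point is a vertex of six triangles. Comparing the mean of $\zeta$ on each triangle with its mean on the vertices, we get
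\begin{equation}\label{eq:trace}
\int\zeta\rho\tr S=\int_D\zeta\rho-\sum_{Y\cap D}\zeta+O\Big(\sum_{Y\cap D}\zeta^*\eps_{k_0}^2+(\nabla^j\zeta)^*\Big),\qquad j=1\text{ or }2 .
\end{equation}

The next lemma allows us to evaluate local quantities as if $Y$ were a lattice.

\begin{lemma}\label{lem:CB} Let $F(x,(p_z)_{z\in\Lambda\cap B_k})$ be defined when the $p_z$ are within a small fixed distance of $\rho(x)^{-1/2}Oz$ for some orthogonal $O$. Suppose that $F$ and $R\nabla_xF$ are bounded by $1$ together with their $p$--derivatives of order at most two. Then, summing over the frames $\xi$ at $k$--good points $x$,
\[
\Big|\sum_\xi\zeta(x)\big[F(x,(\xi(z)-x))-F(x,(M_\xi z))\big]\Big|\le Ck^C\sum_{Y\cap D}\big(\zeta^*\eps_k^2+(\nabla\zeta)^*\eps_k\big),
\]
where the suprema $^*$ are taken over radius $Ck$.
\end{lemma}

\begin{proof} Let $s(\xi)\in\R^3$ list the numbers $\sqrt{\rho(x)}\,l-a$ for the three side lengths $l$ of the triangle of $\xi$. One reaches $\xi(z)$ by attaching $O(k)$ triangles. So it is a smooth function of the first triangle and of the side lengths, with derivatives $O(k^C)$, and it equals $x+M_\xi z$ when sides with the same lattice direction have equal lengths. By Taylor's formula the bracket is
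\[
\sum_{w\in\Lambda\cap B_{2k}}c_w(\xi)\cdot\big(s(\tau_w\xi)-s(\xi)\big)+O(k^C\eps_k^2),
\]
where $c_w$ is a function of $(x/R,M_\xi)$ with size and Lipschitz constant $O(k^C)$. Put $\Theta=\zeta\,c_w\cdot s$. Since $s=O(\eps_k)$, the product of $\zeta$ with the term of index $w$ is $\Theta(\tau_w\xi)-\Theta(\xi)$ up to an allowed error. These differences cancel in the sum over $\xi$, except within distance $Ck$ of a point which is not $k$--good. At such a point $\eps_k>ck^{-2}$, so the remaining terms are also allowed.
\end{proof}

For a kernel $f(x,p)$ which is radial in $p$, define
\[
\D_Y[f]=\sum_{x\in Y\cap D}\Big(\sum_{y\in Y\cap D,\ y\neq x}f(x,y-x)-\sum_{z\in\Lambda\setminus0}f\big(x,z/\sqrt{\rho(x)}\big)\Big).
\]
Let $\|f\|$ be the supremum of $(1+|p|)^{C_1}R^i|\nabla_x^i\nabla_p^jf|$ over $x\in D$, $|p|\ge c_0$, $i\le1$ and $j\le2$, where $C_1$ is a large constant.

\begin{lemma}\label{lem:soft} $|\D_Y[f]|\le C\|f\|\,\E(Y)$.
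\end{lemma}

\begin{proof} By a dyadic decomposition it suffices to prove the bound $Ck^C\E(Y)$ when $f$ has bounded derivatives and is supported in $|p|\le k/2$. We discard the points which are not $k$--good and apply Lemma \ref{lem:CB}. By the sixfold symmetry of $\Lambda$,
\[
\sum_{z\neq0}\big(f(x,M_\xi z)-f(x,z/\sqrt\rho)\big)=\zeta(x)\tr S+O(k^C\eps_k^2),
\]
with $|\zeta|+R|\nabla\zeta|\le Ck^C$. Now use \eqref{eq:trace} and \eqref{eq:count}.
\end{proof}

\subsection{A lower bound for the energy} In this subsection $Y=X$ and $\nu_D=1_D\nu$. We write $\gamma_\alpha(p)=e^{-\pi\alpha|p|^2}$ and $f^\rho(x,p)=f(\sqrt{\rho(x)}\,p)$.

\begin{theorem}\cite[Section 1.2 and Theorem 2.1]{OAI}\label{th:magic} For every $\alpha>0$ there is a real radial Schwartz function $f_\alpha$ on $\R^2$ with $f_\alpha\le\gamma_\alpha$ and $\hat f_\alpha\ge0$, such that $f_\alpha=\gamma_\alpha$ on $\Lambda\setminus0$ and $\hat f_\alpha=0$ at the nonzero points of the dual lattice.
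\end{theorem}

We will not need any uniformity of $f_\alpha$ in $\alpha$.

\begin{lemma}\label{lem:LP} For every $\alpha>0$,
\[
\D[\gamma_\alpha^\rho]\ge\sum_{x\ne y\in X\cap D}(\gamma_\alpha-f_\alpha)^\rho(x,y-x)-C_\alpha R .
\]
If $\alpha\ge1$, then $f_\alpha\le C\alpha e^{-\pi\alpha a^2}$ with an absolute constant $C$.
\end{lemma}

\begin{proof} Let $f=f_\alpha$. Poisson summation gives $\sum_\Lambda f=\hat f(0)$. The integral of $f^\rho(x,y-x)$ against $1_D\rho$, in either variable, is $\hat f(0)+O(R^{-1}+(1+\dist(\cdot,\partial D))^{-2})$. With \eqref{eq:count}, this yields
\begin{equation}\label{eq:quad}
\D[f^\rho]=\iint f^\rho(x,y-x)\,d\nu_D\,d\nu_D+O_\alpha(R).
\end{equation}
Let $\chi$ be an even cutoff at scale $\sqrt R$ with $\int\chi^2=1$. The kernel $\int\chi(x-w)\chi(y-w)f^\rho(w,y-x)\,dw$ is positive semidefinite. The weight $\chi(x-w)\chi(y-w)$ is symmetric about $(x+y)/2$ and has integral $1+O(|x-y|^2/R)$. Expanding in $w$, we see that this kernel is $f^\rho(x,y-x)+O_\alpha(R^{-1}(1+|x-y|)^{-3})$. Hence $\D[f^\rho]\ge-C_\alpha R$, which is the first claim.

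At their nonzero lattice zeros, the nonnegative functions $\gamma_\alpha-f$ and $\hat f$ have zero gradient. So Poisson summation for $p\cdot\nabla f$ gives $\hat f(0)=\pi\alpha\sum_\Lambda|z|^2\gamma_\alpha(z)$. Finally, $f\le f(0)\le\hat f(0)$.
\end{proof}

Fix a radial Schwartz function $\psi$ with $1_{B_{1/8}}\le\hat\psi\le1_{B_{1/4}}$. The next proof refines the classical area argument for disc packings.

\begin{lemma}\label{lem:pack} Let $Z\subset\R^2$ be $a$--separated, with $\sum_{x\in Z}\psi(\cdot-x)\equiv1$. Then $Z$ is congruent to $\Lambda$.
\end{lemma}

\begin{proof} Let $B_x=B(x,a/\sqrt3)$, and let $l(d)$ be the area common to two such discs at distance $d$. The function $l$ is convex and nonincreasing, it vanishes from $2a/\sqrt3$ on, and $|B_x|=1+3l(a)$. Put $d_x=6l(a)-\sum_{y\ne x}l(|x-y|)$.

By the law of cosines, two points contributing to this sum subtend at $x$ an angle greater than $51^\circ$, and greater than $53^\circ$ if one of them is within $1.05a$ of $x$. So there are at most seven. If there are seven, all are beyond $1.05a$, and by convexity the sum is at most $5l(a)$. Hence $d_x\ge0$, and $d_x$ is small (zero) only if the neighbours of $x$ are near (at) the vertices of a regular hexagon of radius $a$.

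Let $w=w_0(\cdot/t)$, where $w_0\ge0$, $w_0(0)=1$ and $\hat w_0\in C_c^\infty$. For large $t$, the sums over $Z$ of $w$, $\Delta w$ and $w*1_{B_0}$ equal their integrals. Integrating $\sum1_{B_x}-\frac12\sum_{x\ne y}1_{B_x\cap B_y}\le1$ against $w$, we get
\[
6l(a)\sum_xw(x)\le\sum_{x\ne y}\int_{B_x\cap B_y}w .
\]
Each lens is symmetric about $(x+y)/2$, so Taylor's formula gives
\[
\sum_xd_xw(x)\le\sum_x\nabla^2w(x):T_x+O(1/t).
\]
Here $T_x=\sum_{y\neq x}T(y-x)$, for a continuous, compactly supported, rotation equivariant symmetric matrix $T$. The right side is bounded, so $\sum d_x<\infty$. Then $T_x$ tends to a fixed multiple of $I$ as $x\to\infty$. As $\sum\Delta w(x)=0$, the right side tends to $0$. So every $d_x$ vanishes.
\end{proof}

\begin{proposition}\label{prop:lower} If $\delta$ is small enough, then $\D[W]\ge c\,\E(X)-CK^CR$.
\end{proposition}

\begin{proof} Write $\E=\E(X)$. We first control the small distortions. Let $t=\pi\alpha(|p|^2-a^2)$, and let $\chi$ be a radial cutoff between $B_{1.2a}$ and $B_{1.4a}$. Then $e^{-t}=\chi\cdot(e^{-t}-1+t)+f$ with $\|f^\rho\|\le C\alpha$ for $\alpha\ge1$. The first term is nonnegative, vanishes on $\Lambda\setminus0$, and is at least $t^2/3$ if $|t|\le1$. A small $e(x)$ is bounded by a multiple of the length errors of the twelve edges of its hexagon. So Lemma \ref{lem:soft} gives
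\[
e^{\pi\alpha a^2}\D[\gamma_\alpha^\rho]\ge c\alpha^2\sum_{e(x)\le c/\alpha}e(x)^2-C\alpha\E-C_\alpha R .
\]
Hence there are $\eta>0$ and a unit interval $J_1\subset[1,\infty)$ such that
\[
\E\le C\D[\gamma^\rho_\alpha]+C\#\{x\in X\cap D:e(x)>\eta\}+C_\alpha R,\qquad\alpha\in J_1 .
\]

Next we count the large distortions. Call a pair \emph{short} if $\sqrt{\rho(x)}|x-y|\le a-\eta'$. If $\eta'$ is small and $\delta\le\eta'$, then $e(x)\le\eta$ whenever $B(x,1/\eta')\subset D$ contains no short pair and $\int_{B(x,1/\eta')}|\psi*\nu_D|^2\le\eta'$. Otherwise a limit of translated counterexamples would contradict Lemma \ref{lem:pack}. By Lemma \ref{lem:LP}, for $\alpha'$ in a unit interval $J_2$ far enough to the right, $\gamma_{\alpha'}-f_{\alpha'}\ge c$ on $B_{a-\eta'}$, so that $\D[\gamma^\rho_{\alpha'}]$ controls the number of short pairs. Thus
\begin{equation}\label{eq:coerc}
\E\le C\big(\D[\gamma_\alpha^\rho]+\D[\gamma_{\alpha'}^\rho]+\|\psi*\nu_D\|_2^2\big)+C_{\alpha,\alpha'}R,\qquad\alpha\in J_1,\ \alpha'\in J_2 .
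\end{equation}

Now we decompose $W$. For $T\ge1$ let $W_T=\int_{1/T}^\infty\gamma_\alpha\frac{d\alpha}{4\pi\alpha}$, so that
\[
\hat W-\hat W_T=\frac{e^{-\pi T|\mathbf k|^2}-\hat\phi^2}{4\pi^2|\mathbf k|^2}.
\]
With a radial frequency cutoff between $B_{1/2}$ and $B_{3/4}$, write $W-W_T=Q+Q'$, where $Q$ is the low frequency part. For $R$ large in terms of $T$ we have $\|Q'\|\le CT^Ce^{-\pi T/4}$. Since $\hat\phi^2\le e^{-cn|\mathbf k|^2}$ on $B_1$, we also have $\hat Q\ge ce^{-\pi T/16}\hat\psi^2$. The support of $\hat Q$ contains no nonzero dual vector of $\Lambda/\sqrt\rho$, and $(1+|p|)^5Q=\tO(1)$. So the computation leading to \eqref{eq:quad} gives
\[
\D[Q]=\int\hat Q|\hat\nu_D|^2+\tO(R)\ge ce^{-\pi T/16}\|\psi*\nu_D\|_2^2-CK^CR .
\]

Given $\eta''>0$, choose a finite Riemann sum $\sum c_j\gamma_{\alpha_j}$ within $\eta''$ of $W_T$ in the norm $\|\cdot\|$. Its weights are positive, and their totals on $J_1$ and on $J_2$ are bounded below independently of $T$ and $\eta''$. Since $|\rho-1|+R|\nabla\rho|\le C\delta$ on $D$, for small $\delta$ we have $\|W_T-\sum c_j\gamma^\rho_{\alpha_j}\|\le2\eta''$. By \eqref{eq:coerc} and Lemmas \ref{lem:soft} and \ref{lem:LP},
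\[
\D[W]\ge\big(ce^{-\pi T/16}-CT^Ce^{-\pi T/4}-C\eta''\big)\E-C_{T,\eta''}K^CR .
\]
We choose $T$, then $\eta''$, and then $\delta$.
\end{proof}

\subsection{A curved crystal} For the opposite bound we need a competitor. We build it as a brick wall with dislocations about $\sqrt R$ apart.

\begin{lemma}\label{lem:model} There are an admissible set $Y$ with $\E(Y)=\tO(R)$, disjoint cells $Q_y\ni y$ of bounded diameter and $\rho$--area one, and a vector measure $E_Y$ supported in $B_{8R+C}$, such that
\[
\div E_Y=\sum_{y\in Y\cap D}(\delta_y-\rho1_{Q_y}),\qquad\int|\phi*E_Y|^2=\tO(R).
\]
\end{lemma}

\begin{proof} Take Fermi coordinates for the metric $\rho|dx|^2$ along a geodesic through $0$, and parametrize the parallel curves by arc length. After a linear scaling, the metric becomes $a^2(ds+\gamma\,dt)^2+a^{-2}dt^2$, with area form $ds\,dt$ and $|\nabla^j\gamma|\le C_jL^{-j}$.

Let $q=\lceil\sqrt R\,\rceil$. Let $\Theta_0$ be the $1$--periodic function equal to $\vartheta$ on $(-\frac12,\frac12)$, mollified by an even kernel at scale $K/q^2$. Then $\Theta_0(\vartheta)\equiv\vartheta$ modulo $1$, outside a set $I\subset\R/\Z$ of length $O(K/R)$. Let $\Theta$ be the periodic zero mean solution of
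\[
\Theta(\vartheta+1/q)-2\Theta(\vartheta)+\Theta(\vartheta-1/q)+q^{-4}\Theta''(\vartheta)=\Theta_0(\vartheta),
\]
and put $\Theta_1=q^{-4}\Theta''$ and $\Theta_2=q^{-2}(\Theta'(\cdot+1/q)-\Theta')$. At a frequency $l=qi+j\ne0$ with $|j|\le q/2$, the symbol of the equation has modulus
\[
4\sin^2(\pi l/q)+4\pi^2l^2q^{-4}\ge c(|i|+|j|)^2q^{-2}.
\]
Since $|\hat\Theta_0(l)|\le C|l|^{-1}(1+K|l|/q^2)^{-10}$, we get $|\Theta'|\le Cq^2\log q$, and
\[
|\hat\Theta_1(l)|+|\hat\Theta_2(l)|\le Cq^{-1}(|i|+|j|)^{-1}(1+K|i|/q)^{-10}.
\]
So for $m=1,2$ we have $|\Theta_m|\le CK^{-1}\log q=o(1)$, and $\Theta_m$ and $q^{-2}\Theta_m'$ have mean square $\tO(1/R)$. Let $\mathsf g(\vartheta)$ be $R^{-1}\log q$ plus the supremum of $|\Theta_1|+|\Theta_2|+1_I$ within distance $CK/q^2$ of the points $\vartheta+j/q$, $|j|\le CK$. By the one dimensional Sobolev inequality, $\int_0^1\mathsf g^2=\tO(1/R)$.

For a parameter $\vartheta_*$ and $k\in\Z$, set $\vartheta_k(s)=\gamma(s,k)+k/q+\vartheta_*$ and
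\[
\psi_k=\Theta\circ\vartheta_k,\qquad t_k=k+\psi_k',\qquad P_k=s+\psi_{k+1}-\psi_k+c_k,
\]
where $c_k-c_{k-1}=-k/q-\vartheta_*-\frac12$. The chain rule shows that $\psi_k''$ and $\psi_{k+1}'-\psi_k'$ are uniformly $o(1)$, and are also $O(\mathsf g(\vartheta_k))$. As $\vartheta_{k\pm1}=\vartheta_k\pm(1/q+\partial_t\gamma)+O(R^{-2})$, Taylor's formula and the equation for $\Theta$ give
\begin{equation}\label{eq:registry}
P_k-P_{k-1}\equiv\gamma-\tfrac12+O(\mathsf g(\vartheta_k))\pmod1 .
\end{equation}
The cells are the sets $\{t_k(s)<t<t_{k+1}(s),\ |P_k(s)-j|<\frac12\}$, $j\in\Z$. They have area one because $P_k'=t_{k+1}-t_k$. In each cell we take the point with $P_k(s)=j$ and $t=(t_k+t_{k+1})/2$. The resulting set $Y$ is admissible. By \eqref{eq:registry}, consecutive rows are shifted by half a step in the metric, so $e(y)\le C\mathsf g(\vartheta_k(s))$. Averaging over $\vartheta_*$, we find a value for which $\sum_y\mathsf g^2=\tO(R)$.

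Finally, define
\[
\int h\cdot dE_Y=\sum_{y\in Y\cap D}\int_{Q_y}\int_0^1h(y+r(x-y))\cdot(x-y)\,dr\,\rho(x)dx .
\]
This has the stated divergence, and $\phi*E_Y=\tO(1)$. For a lattice with centered parallelograms as cells and constant $\rho$, Poisson summation would give $\phi*E_Y=O(1/R)$. On a disc of radius $K$ our cells differ from such a pattern by $\tO(\mathsf g)$. So $\phi*E_Y=\tO(\mathsf g)$ on $B_{8R-K}$.
\end{proof}

\begin{proposition}\label{prop:excess} $\E(X)+\int_D|A|^2=\tO(R)$.
\end{proposition}

\begin{proof} We first melt the points of $X$ near $D$. Let $\mu_0$ be the restriction of $\mu$ to $B_{8R+4K}$, and put
\[
\mu_1=\mu-\mu_0+\phi*\mu_0,\qquad W_1=g-g*\phi,\qquad E_1=-\nabla(u-W_1*\mu_0).
\]
Then $\div E_1=\mu_1-\rho$. On $B_{8R+3K}$ the field $E_1=A+\nabla W_1*\rho$ is bounded, and $\mu_1=\phi*\mu\ge c$ by Lemma \ref{lem:basic}. Let $\chi$ increase from $0$ on $B_{8R+K}$ to $1$ outside $B_{8R+2K}$, with $|\nabla\chi|\le C/K$. Put $E'=\chi E_1+E_Y$, $A'=\phi*E'$ and
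\[
\mu'=\rho+\div E'=\chi\mu_1+(1-\chi)\rho+\nabla\chi\cdot E_1+\div E_Y .
\]
This measure consists of $Y\cap D$, the points of $X$ outside $B_{8R+4K}$, and a bounded nonnegative density within $5K$ of $\partial D$. That layer contributes $\tO(R)$ to \eqref{eq:compare}. By \eqref{eq:count}, the sums of $\kappa-\kappa(0)$ over $X\cap D$ and over $Y\cap D$ differ by $\tO(R)$, and so do those of $\sum_{z\ne0}W(z/\sqrt\rho)$. Therefore
\[
\D_X[W]+\int_D|A|^2\le\D_Y[W]+\int|\phi*E_Y|^2+\tO(R).
\]
The right side is $\tO(R)$ by Lemmas \ref{lem:soft} and \ref{lem:model}. Now apply Proposition \ref{prop:lower}.
\end{proof}

\subsection{The orientation} From now on $Y=X$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\div A(y)=\tO(\eps_{10K}(y)),\qquad\sum_{x\in X}(x-y)\phi(y-x)=\tO(\eps_{10K}(y)).
\end{equation}
The direction of the crystal is the sum of a square integrable part and a part of bounded variation, in the following sense.

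\begin{lemma}\label{lem:orient} There are a function $\eps\ge\eps_{10K}$ and a smooth complex function $\Omega$ such that:
\begin{enumerate}
\item $\int_{B_{7R}}\eps^2+\sum_{X\cap B_{7R}}\eps^2=\tO(R)$.
\item $|A|\le\eps(y)$ and $|\nabla\Omega|\le\eps(y)^2$ on $B(y,100K)$.
\item If $x$ is $10K$--good and $x+b$ is a neighbour, then $|\Omega(x)-\rho(x)^3(\bar b/|b|)^6|\le C\eps(x)$.
\end{enumerate}
\end{lemma}

\begin{proof} On each triangle of $\cO$, let $\Psi$ be an orientation preserving affine map onto an elementary triangle of $\Lambda$. It continues uniquely across edges, without monodromy around good vertices. Its branches differ by the maps $z\mapsto e^{i\pi j/3}z+z_0$, $z_0\in\Lambda$, which form a group $\Gamma$.

Let $\chi$ be the convolution of $\phi_0$ with the indicator of $\{\eps_{2k_0}\le ck_0^{-2}\}$. On its support let $P=\partial(\phi_0*\Psi)$ and $Q=\bar\partial(\phi_0*\Psi)$. Then $Q$ and $\nabla P$ are $O(\eps_{3k_0})$, and $\nabla\chi=O(\eps_{3k_0}^2)$. The function $\Omega_0=\chi P^6$ is single valued and has property (3). Since $\bar\partial P=\partial Q$,
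\[
\bar\partial\Omega_0=\partial f_1+f_2,\qquad f_1=6\chi P^5Q,\quad f_2=P^6\bar\partial\chi-6Q\,\partial(\chi P^5).
\]
Both $f_j$ are single valued and supported in $D$, and $\|f_1\|_2^2+\|f_2\|_1=\tO(R)$ by Proposition \ref{prop:excess}.

Let $\Omega=\phi_0*\frac1{\pi z}*f_2$. The gradient of $\phi_0*\frac1z$ is $O((1+|z|)^{-2})$, so $\int_D(\nabla\Omega)^*=\tO(R)$. Also $\Omega_0-\Omega=\Omega_0-\phi_0*\Omega_0+\phi_0*\mathcal Bf_1$, where $\mathcal B$ is the Beurling transform, so $(\Omega_0-\Omega)^*$ has squared integral $\tO(R)$. The same holds for $A^*$ on $B_{7R}$, by Proposition \ref{prop:excess}, \eqref{eq:poisson} and interior estimates for $U$. We take
\[
\eps(y)=\eps_{10K}(y)+\sup_{B(y,100K)}\big(|A|+|\Omega_0-\Omega|+|\nabla\Omega|^{1/2}\big).\qedhere
\]
\end{proof}

\section{Sliding along a row}\label{sec:slip}

Proposition \ref{prop:excess} bounds the average strain by $\tO(R^{-1/2})$. In this section we improve this to $\tO(R^{-1})$.

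\begin{proposition}\label{prop:shear} If $Z$ is a traceless symmetric bump on $B_R$, then $\int\rho\,Z:S=\tO(R)$.
\end{proposition}

\subsection{The stress of a lattice} Let $\Sigma(M)=\sum_{z\in\Lambda\setminus0}\nabla W(Mz)\otimes Mz$ and $\mathsf w=\int W$.

\begin{lemma}\label{lem:stress} If $\sqrt\rho M=(I+S)O$ with $O$ orthogonal and $S$ symmetric and small, then
\[
\Sigma(M)=\Big(\frac1{4\pi}-\mathsf w\rho(1-\tr S)\Big)I+\frac1{4\pi}S^0+\tO(|S|^2+R^{-1}).
\]
\end{lemma}

\begin{proof} The function $h=p\cdot\nabla W$ is smooth, with $h(0)=-1/2\pi$ and $\int h=-2\mathsf w$. Its transform $\mathbf k\cdot\nabla(\hat\phi^2)/4\pi^2|\mathbf k|^2$ is negligible for $|\mathbf k|\ge1/2$. By Poisson summation, $\tr\Sigma=1/2\pi-2\mathsf w/|\det M|+O(1/R)$. By the sixfold symmetry, $\Sigma^0$ vanishes at $S=0$ and its linear part is $\frac14S^0\sum(p\cdot\nabla h+2h)$, the sum being over $p\in\rho^{-1/2}\Lambda\setminus0$. The summand is $\div(hp)$. It has integral $0$ and value $-1/\pi$ at the origin, so the sum is $1/\pi+O(1/R)$.
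\end{proof}

For a frame $\xi$ at a $10K$--good point, the \emph{row} of $\xi(iz_1+kz_2)$ is $k$. Define
\[
\cP(\xi)=\sum_{k\ge1}\ \sum_{y\text{ in rows}\,\le0}\nabla W(\xi(kz_2)-y)\cdot\big(\xi(z_1+kz_2)-\xi(kz_2)\big).
\]
Let $\hat b$ be the direction of $M_\xi z_1$, and let $\hat n$ be the unit normal pointing to row $1$. If $\xi(z)=x+Mz$ for all $z$, then each vector $Mz$ of row $k\ge1$ appears $k$ times in $\cP$. Hence, in that case,
\begin{equation}\label{eq:Paff}
\cP=\frac{|Mz_1|^2}{2|\det M|}\,\hat b\cdot\Sigma(M)\hat n=\frac{a^2}{8\pi}\,\hat b\cdot S\hat n+\tO(|S|^2+R^{-1}).
\end{equation}
In general it follows that $\cP(\xi)=\tO(\eps(x))$.

\subsection{The competitor} A \emph{chain} is a sequence of frames $\xi_j=\tau_{z_1}^j\xi_0$, $0\le j\le J$, at points $x_j\in B_{2R}$, such that the numbers $\epsilon_j=\eps(x_j)$ satisfy $\sum\epsilon_j^2\le K^{-C_2}$. The constant $C_2$ is so large that all the errors $\tO(\epsilon_j)$ below are small. Note that $J\le RK^{-C_2}$. By Lemma \ref{lem:orient} there are angles $\theta_j$ with
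\begin{equation}\label{eq:angles}
\arg(x_{j+1}-x_j)=\theta_j+O(\epsilon_j),\qquad|\theta_{j+1}-\theta_j|\le C\epsilon_j^2 .
\end{equation}
In particular, a chain is almost straight.

\begin{lemma}\label{lem:slip} Every chain satisfies $\sum_j\cP(\xi_j)\le CK^C$.
\end{lemma}

\begin{proof} We may assume $J\ge K^3$. After an isometry, $x_0=0$, $\theta_0=0$ and row $1$ lies above the chain. Let $s_J$ be the abscissa of $x_J$, and let $\theta(s)$ interpolate the $\theta_j$ linearly, being constant outside $[0,s_J]$.

\emph{Step 1: coordinates.} Extend the polygon through the $x_j$ with slopes $\tan\theta_0$ and $\tan\theta_J$, and mollify it at unit scale. This gives the graph of a function $f$ such that $f''$ and $f'-\tan\theta$ are $O(\epsilon_j)$ within $50K$ of $x_j$. With an even mollifier $\eta$ on $[-1,1]$, we use a variant of the Dahlberg--Kenig--Stein flattening map:
\[
\Xi(s,t)=(s,F(s,t)),\qquad F(s,t)=\int\big(f+t\sqrt{1+f'^2}\big)(s+tr)\,\eta(r)\,dr .
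\]
After an integration by parts, the first derivatives of $F$ are sums of terms $\int h(s+tr)\tilde\eta(r)dr$, with fixed smooth $\tilde\eta$ and with $h=f'$ or $\sqrt{1+f'^2}$. So $\nabla\Xi$ is uniformly close to $I$, and $|\nabla^2F(s,t)|\le C\sup_{|s'-s|\le|t|}|f''(s')|$. By \eqref{eq:angles}, $h=h_1+h_2$ with $\|h_1\|_2+\|h_2'\|_1\le C$. So the corresponding term of $\nabla^2F$ is also at most
\[
C\int_{|s'-s|\le|t|}\big(t^{-2}|h_1|+|t|^{-1}|h_2'|\big)ds' .
\]
It follows that $\int((\nabla^2F)^*)^2ds=\tO(1/(1+|t|))$. Let $d$ be the coordinate $t$, seen as a function on the plane. On the graph of $f$ we have $d=0$ and $|\nabla d|=1$. Hence, on $B(x_j,30K)$, the set $X$ is within $\tO(\epsilon_j)$ of a congruent copy of $\Lambda/\sqrt{\rho(x_j)}$, and $d$ is within $\tO(\epsilon_j)$ in $C^2$ of the signed distance to its row $0$.

\emph{Step 2: the displacement.} Let $\phi_1$ be the marginal of $\phi$ on a line, let $h_\rho=1/(a\sqrt\rho)$ be the distance between rows, and put
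\[
\beta(\rho,t)=\frac{\sum_{k\ge1}\phi_1(t-kh_\rho)}{\sum_{k\in\Z}\phi_1(t-kh_\rho)} .
\]
This is $0$ for $t\le-K$ and $1$ for $t\ge K$, and $|\partial_t\beta|\le C/n$. Let $\chi_0$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. With $\langle t\rangle=(t^2+K^4)^{1/2}$, let $\chi=\chi_0(\langle t\rangle/s)\chi_0(\langle t\rangle/(s_J-s))$ for $0<s<s_J$, and $\chi=0$ otherwise. Define
\[
w=\frac1{\bar\rho}\nabla^\perp\Big(a\sqrt\rho\,\chi\int_{-\infty}^{d}\beta(\rho,t)\,dt\Big),\qquad\nabla^\perp=(\partial_2,-\partial_1).
\]
This field is bounded and supported in $B_{3R}$, with $\div(\bar\rho w)=0$ and $\|\nabla w\|_\infty=o(1)$.

The \emph{cores} are the discs of radius $5K^2$ around $x_0$ and $x_J$. Let $\cS$ be the part of the strip $\{0<s<s_J,\ |t|\le10K\}$ outside the cores. There $\chi=1$, and
\begin{equation}\label{eq:wstrip}
w=a\rho^{-1/2}\beta\,\nabla^\perp d+\tO(1/R)\quad\text{in }C^1 .
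\end{equation}
Define $\mathsf e=1$ on the doubled cores, $\mathsf e=\epsilon_j$ on the rest of $\cS$, where $x_j$ is the nearest point of the chain, and $\mathsf e(y)=R^{-1}+\sup_{B(y,3K)}|\nabla w|$ elsewhere. On the support of $\nabla\chi$ we have $\min(s,s_J-s)\asymp\langle t\rangle$, and the cutoff adds $O(\langle t\rangle^{-1}+|\nabla^2F|)$ to $\nabla w$. With Step 1, this gives
\begin{equation}\label{eq:ebound}
\int_{B_{4R}}\mathsf e^2+\sum_{X\cap B_{4R}}\mathsf e^2=\tO(1).
\end{equation}

Each point of $X\cap\cS$ has a unique label $x_{j,k}=\xi_j(kz_2)$. We move each $x\in X$ to $x+v(x)$ as follows. If $x=x_{j,k}\in\cS$ and $|d(x)|\le3K$, then $v(x)=x_{j+1,k}-x_{j,k}$ for $k\ge1$ and $v(x)=0$ for $k\le0$. At the other points outside the cores, $v=w$. In $\cS$ the two rules agree up to $\tO(\epsilon_j)$ where $|d|\ge K$, and the new points are separated. Finally we move the points in the cores one by one, with $|v|\le1$, keeping a fixed separation; this is possible by an area count. Let $\mu'$ be the new counting measure. We will subtract \eqref{eq:EL} from \eqref{eq:compare}.

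\emph{Step 3: short range.} The terms with $\kappa$ leave $\tO(R^2\cdot R^{-2})$. A pair of points leaves
\[
W(x+v(x)-y-v(y))-W(x-y)-\nabla W(x-y)\cdot(v(x)-v(y)).
\]
This vanishes if $|x-y|>2K$, and it is always $\tO(|v(x)-v(y)|^2)$. So it is $\tO(\mathsf e(x)^2)$, unless the two points lie in $\cS$, one in a row $k\ge1$ and the other, say $y$, in a row $\le0$. For fixed $y$ and $k$, the differences $W(x_{j+1,k}-y)-W(x_{j,k}-y)$ telescope in $j$, and only terms near the cores survive. So these terms add up to
\[
-2\sum_j\cP(\xi_j)+\tO(1).
\]
The lemma will follow if we find a field $A'$ as in Lemma \ref{lem:compare} with
\begin{equation}\label{eq:goal}
\int\big(|A'|^2-|A|^2\big)=-2\sum_xv(x)\cdot(\phi*A)(x)+\tO(1).
\end{equation}

\emph{Step 4: long range.} Let $\Phi=\id+w$, which is a diffeomorphism, and let $\mathcal J=\det\nabla\Phi$. Put $A'=A^\Phi+B_1+B_2$, where $A^\Phi\circ\Phi=\mathcal J^{-1}(\nabla\Phi)A$ and, for test fields $h$,
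\begin{align*}
\int B_1\cdot h&=-\sum_x\int_0^1\!\!\int\phi(y-x)\,(v(x)-w(y))\cdot h\big(y+(1-r)w(y)+rv(x)\big)\,dy\,dr,\\
\int B_2\cdot h&=\int_0^1\!\!\int r\bar\rho\,(w\cdot\nabla)w\cdot h(y+rw(y))\,dy\,dr .
\end{align*}
Taking $h$ to be a gradient and using $\div(\bar\rho w)=0$, one finds
\[
\div A^\Phi=\Phi_\#(\phi*\mu-\bar\rho),\quad\div B_1=\phi*\mu'-\Phi_\#(\phi*\mu),\quad\div B_2=\Phi_\#\bar\rho-\bar\rho .
\]
So $A'$ has the required divergence. Let $B_0(y)=-\sum_x\phi(y-x)(v(x)-w(y))$. We claim that
\begin{equation}\label{eq:claim}
|B_0|+|B_1\circ\Phi|+|(w\cdot\nabla)w|+|A||\nabla w|=\tO(\mathsf e),\qquad|A|\,|B_1\circ\Phi-B_0|=\tO(\mathsf e^2).
\end{equation}
On the doubled cores this is trivial. In general,
\[
B_1(\Phi(y))=-\sum_x\int_0^1\frac{\phi(y'-x)(v(x)-w(y'))}{\det(I+(1-r)\nabla w(y'))}\,dr,\quad\text{where }y'+(1-r)w(y')+rv(x)=\Phi(y).
\]
Outside $\cS$, both $v(x)-w(y)$ and $y'-y$ are $\tO(\mathsf e)$, and \eqref{eq:claim} follows. In $\cS$ we have $|A|\le\mathsf e$. There, up to errors $\tO(\mathsf e)$, we may assume by Step 1 and \eqref{eq:wstrip} that $X$ is a lattice with horizontal rows and period $b$, that $v=1_{k\ge1}b$, and that $w=\beta(\rho,y_2)b$. Then $(w\cdot\nabla)w=0$, the determinant is $1$, and $y'$ has height $y_2$ and is the same for all $x$ in a row. By Poisson summation along the rows, both $B_0$ and $B_1\circ\Phi$ equal
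\[
-\frac b{|b|}\sum_k\phi_1(y_2-kh_\rho)\big(1_{k\ge1}-\beta(\rho,y_2)\big)+O(1/R)=O(1/R).
\]
This proves \eqref{eq:claim}. By \eqref{eq:ebound} we get $\|B_1\|_2+\|B_2\|_2=\tO(1)$. Using also \eqref{eq:maxwell} and $\int\bar\rho\,w\cdot A=0$,
\begin{align*}
\int\big(|A^\Phi|^2-|A|^2\big)&=-2\int(w\cdot A)\,\phi*\mu+\tO(1),\\
2\int A^\Phi\cdot B_1&=2\int(w\cdot A)\,\phi*\mu-2\sum_xv(x)\cdot(\phi*A)(x)+\tO(1).
\end{align*}
To obtain \eqref{eq:goal}, it remains to see that $\int A^\Phi\cdot B_2=\tO(1)$.

\emph{Step 5: the bending of the row.} Subtract $u_0$ from $U$, so that $U=\tO(1)$. The field $A^\Phi+\nabla(U\circ\Phi^{-1})$ is $O(|A||\nabla w|)\circ\Phi^{-1}$, and $\mathcal J\bar\rho\circ\Phi-\bar\rho=\bar\rho\circ\Phi\det\nabla w+O(R^{-2})$. Hence
\[
\int A^\Phi\cdot B_2=\int U(\bar\rho-\mathcal J\bar\rho\circ\Phi)+\tO(1)=-\int U\,(\bar\rho\circ\Phi)\det\nabla w+\tO(1).
\]
Outside $\cS$ the last integrand is $\tO(\mathsf e^2)$. In $\cS$, by \eqref{eq:wstrip}, it is
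\[
a^2U\beta\,\partial_t\beta\ \nabla^2d(\nabla^\perp d,\nabla^\perp d)+\tO(\mathsf e^2).
\]
Differentiating $d(s,F(s,t))=t$ gives $\nabla^2d(\nabla^\perp d,\nabla^\perp d)=-F_{ss}/F_t^3$ and $F_t^2=(1+F_s^2)/|\nabla d|^2$. The area element is $F_t\,ds\,dt$. So we are left with
\[
\iint_\cS U\beta\,\partial_t\beta\ \partial_s(\arctan F_s)\,ds\,dt .
\]
Here $\arctan F_s=\theta(s)+\tO(\mathsf e)$. The function $\theta$ has bounded variation, so it contributes $\tO(1)$. In the other term we integrate by parts in $s$. Since $\partial_s(U\beta\,\partial_t\beta)=\tO(\mathsf e)$, it also contributes $\tO(1)$, by \eqref{eq:ebound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shear}] Let $\zeta$ be a cutoff between $B_R$ and $B_{2R}$. For each sign, give a frame the weight $\varpi(\xi)=\zeta(x)\pm\hat b\cdot Z(x)\hat n\ge0$. We claim that
\begin{equation}\label{eq:weighted}
\sum_\xi\varpi(\xi)\cP(\xi)\le CK^CR .
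\end{equation}
Discard the $\tO(R)$ frames at points where $\eps^2>\frac12K^{-C_2}$. Under $\tau_{z_1}$, the other frames in $B_{2R}$ form $\tO(R)$ maximal paths, and perhaps some cycles. Cut each of them greedily into chains. Every chain but the last one has $\sum\epsilon_j^2\ge\frac12K^{-C_2}$, and a cycle is never a single chain. So there are $\tO(R)$ chains.

Along a chain, replacing $\hat b$ by $e^{i\theta_j}$ in the weight costs $\tO(\sum\epsilon_j^2)$. The new weights are nonnegative and bounded, and by \eqref{eq:angles} they have bounded variation. So they are a combination of indicators of subchains, with positive coefficients of bounded sum. Lemma \ref{lem:slip} now gives \eqref{eq:weighted}.

By Lemma \ref{lem:CB}, we may replace $\cP$ in \eqref{eq:weighted} by \eqref{eq:Paff}. The six frames of an equilateral triangle satisfy $\sum\hat b\cdot S\hat n=0$ and $\sum(\hat b\cdot Z\hat n)(\hat b\cdot S\hat n)=\frac32Z:S$. Thus $\pm\int\rho\,Z:S\le CK^CR$.
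\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{The virial identity} We first relate the strain to the potential.

\begin{proposition}\label{prop:virial} For a smooth field $v$ supported in $B_R$,
\[
\int\tilde u\ \phi*\div(\bar\rho v)=\frac1{8\pi}\int\rho\,S^0:\nabla v+\tO\Big(\int\big(R^{-1}v^*+(\nabla v)^*\big)\eps^2+(\nabla^2v)^*\eps+(\nabla^3v)^*\Big).
\]
\end{proposition}

\begin{proof} We evaluate the three terms of \eqref{eq:EL}, writing $\simeq$ for equality up to the stated error. Recall that $\eps^2\geq1/R$. By the trapezoidal rule and symmetry, the first term is $\simeq\sum_{x\ne y}\nabla W(y-x)\cdot\nabla v(x)(y-x)$. We apply Lemmas \ref{lem:CB} and \ref{lem:stress}. The part containing $\tr S$ is $\simeq0$ by \eqref{eq:trace} and \eqref{eq:count2}, and \eqref{eq:count2} lets us replace $\mu$ by $\rho$. So the first term is
\[
\simeq\int\Big(\frac\rho{4\pi}-\mathsf w\rho^2\Big)\div v+\frac1{4\pi}\int\rho\,S^0:\nabla v .
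\]
The second term is $\simeq-\int\rho\,v\cdot\nabla\big(2\mathsf w\rho+H(x,x)\big)$. The parts containing $\mathsf w$ cancel, and by \eqref{eq:robin} the two terms add up to
\[
\simeq\frac1{4\pi}\int\rho\,S^0:\nabla v-\int\rho\,v\cdot\nabla\m .
\]
For the third term, \eqref{eq:poisson} gives
\[
\sum_x\phi(\cdot-x)v(x)=(\bar\rho+\div A)v+\tO\big((\nabla v)^*\eps+(\nabla^2v)^*\big).
\]
By \eqref{eq:maxwell} and $|A|\le\eps$, that term is $\simeq2\int\bar\rho\,v\cdot\nabla U$. Finally $\rho\nabla\m=\bar\rho\,\phi*\nabla\m+\tO(R^{-2})$, and we integrate by parts.
\end{proof}

\begin{theorem}\label{th:local} In any chart, if $0<R\le\delta L$ and $f$ is a bump on $B_R$, then
\[
\Big|\int f\,d\tilde\nu\Big|\le C\,\frac{\log^C(3+R)}R .
\]
\end{theorem}

\begin{proof} For $R\le R_0$ this follows from the separation. Otherwise take $v=\nabla f/\bar\rho$ in Proposition \ref{prop:virial}. The right side is $\tO(1/R)$, by Proposition \ref{prop:shear} and Lemma \ref{lem:orient}; note that the proof of the former used only one derivative of $Z$. By Lemma \ref{lem:basic}, the left side is $-\int\tilde u\,\Delta f+\tO(R^{-2})$.
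\end{proof}

\subsection{Proof of part (1)} Let $p'$ be the exponent conjugate to $p$. We have
\[
N\,\err_{s,p}(X)\le C\int_0^\infty t^{s/2-1}e^{-t}\|e^{-t\Delta}\tilde\nu\|_{p'}\,dt .
\]
Let $1/N\le t\le1$. By the Gaussian bounds for its derivatives, the heat kernel with one variable fixed can be written as $t^{-1}\sum c_i\zeta_i$. Here $\sum|c_i|\le C$, and each $\zeta_i$ is a bump of radius $\delta\sqrt{Nt}$ in some chart. Theorem \ref{th:local} gives
\[
\|e^{-t\Delta}\tilde\nu\|_\infty\le Ct^{-1}(Nt)^{-1/2}\log^C(3Nt).
\]
This range therefore contributes at most $CN^{1-s/2}\int_1^N\tau^{(s-5)/2}\log^C(3\tau)\,d\tau$. For $t\ge1$ we use the bound at $t=1$. For $t\le1/N$, separation gives $\|e^{-t\Delta}\tilde\nu\|_\infty\le C/t$, while $\|e^{-t\Delta}\tilde\nu\|_1\le CN$. So the $L^{p'}$ norm is at most $Ct^{-1/p}N^{1-1/p}$, and this range contributes $CN^{1-s/2}$ because $s>2/p$. Both estimates in part (1) follow. \qed

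\subsection{Small errors imply positional order} Suppose now that $\M$ is not flat, that $s>4-1/p=3+1/p'$, and that $\err_{s,p}(X)\le CN^{-s/2}$ for arbitrarily large $N$. We will reach a contradiction. Take $R=\delta L$ and a chart such that the curvature is bounded away from zero on $B_R$. Take $j_0$ odd with $j_0-1>s$. For a small $\sigma>0$, put
\[
\gamma=\tfrac13-3\sigma,\qquad\ell_0=L^{1/3-5\sigma},\qquad r^{3+3\sigma/2}=L^2,\qquad k=L^{\sigma/100},\qquad t=k^{-4}.
\]
The \emph{scales} are the numbers $\ell=rk^{-j}\ge\ell_0$, $j\geq0$. There are boundedly many.

Normalize $\tilde u$ to have mean zero. Let $\mathsf u_\ell(y)$ be the supremum of $\ell^{-2}|\int\zeta\tilde u|$ over the bumps $\zeta$ on $B(y,10\ell)$, here with only $j_0-1$ derivatives. Our assumption gives $|\int h\tilde u\,\dvol|\le CL^{2-s}\|h\|_{s-2,p}$. If $h=\sum c_i\zeta_i$ is a sum of such bumps with bounded overlap, the interpolation inequality for powers of $1+\Delta$ gives $\|h\|_{s-2,p}\le C(L/\ell)^{s-2-2/p}\|(c_i)\|_{p}$. By duality, the $L^{p'}$ mean of $\mathsf u_\ell$ on $B_R$ is at most $C\ell^{2-s}$. Consider the sets
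\[
V_\ell=\Big\{y\in B_R:\sum_{i\geq0,\ 2^i\ell\le2R}\mathsf u_{2^i\ell}(y)>\ell^{-1-2\sigma}\Big\}.
\]
They have relative area at most $C\ell^{-(s-3-2\sigma)p'}$, and they are empty if $p=1$. Define a density on $B_R$, and a mass for discs, by
\[
\mathsf h=L^\gamma\eps^2+\sum_{\text{scales }\ell}\ell^{-1}1_{V_\ell},\qquad\mathsf m(B(x,\ell))=\int_{B_R}\frac{\mathsf h(y)\,dy}{(1+|y-x|/\ell)^2}.
\]
Since $(s-3)p'>1$, for small $\sigma$ the mean of $\mathsf h$ is $\tO(L^{-2/3-3\sigma})$. Averaging over centers in $B_{R/8}$, we find a disc $B_*$ of radius $r$ with $\mathsf m(B_*)\le r^{1-3\sigma}$. A disc $B\subset10B_*$ whose radius is a scale $\ell$ is \emph{light} if $\mathsf m(B)\le\ell^{1-\sigma}$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:light} If $Z$ is a symmetric bump on $2B$ and $B=B(x,\ell)$ is light, then $|\int Z:S|\le C\ell^{1-2\sigma}$.
\end{lemma}

\begin{proof} For the trace part use \eqref{eq:trace} and \eqref{eq:count2}. If $Z$ is traceless, the equation $\rho(\nabla v)^0=Z$ is a $\bar\partial$--equation. Solve it with the Cauchy transform, and cut $v$ off between $B_{R/2}$ and $B_R$. Then $|\nabla^jv(y)|\le C\ell^2(\ell+|y-x|)^{-1-j}$ for $j\le j_0$.

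By Proposition \ref{prop:shear}, the cutoff changes $\int\rho\,S^0:\nabla v$ by $\tO(\ell^2/R)$. This term and the error in Proposition \ref{prop:virial} are $\tO(1+L^{-\gamma}\mathsf m(B))$. A dyadic decomposition bounds the left side of that proposition by $C\ell^2\sum_i\mathsf u_{2^i\ell}(y)$, for any $y\in B$. As $B$ is light, we can choose $y\notin V_\ell$.
\end{proof}

We now change the coordinate on $10B_*$ by a complex quadratic polynomial, so that $B_*$ is centered at $0$, $\rho(0)=1$ and $\nabla\rho(0)=0$. This map is nearly an isometry. It rotates $S$ and changes bumps only by bounded factors, and a disc keeps the mass given by its center and radius. Now $|\rho-1|\le Cr^2/L^2=Cr^{-1-3\sigma/2}$. Moreover, $\Delta\rho$ has constant sign and modulus at least $cL^{-2}$.

Let $\Psi$ be the multivalued map from the proof of Lemma \ref{lem:orient}. Put $\mathsf S=\frac12(I-\nabla\Psi^T\nabla\Psi)$ on $\cO$, and $\mathsf S=0$ elsewhere. Since $\nabla\Psi^T\nabla\Psi=\rho(I+S)^{-2}$,
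\begin{equation}\label{eq:SS}
\mathsf S=S-\tfrac12(\rho-1)I+O(\eps^2).
\end{equation}
So, for symmetric bumps $Z$ on a light disc of radius $\ell$,
\begin{equation}\label{eq:small}
\Big|\int Z:\mathsf S\Big|\le C\ell^{1-\sigma}.
\end{equation}

For an orientation preserving isometry $T$, let $\mathsf d_T(y)$ be the minimum of $t$ and of the values $|\Psi-T|(y)+|\nabla\Psi-\nabla T|(y)$ over all branches of $\Psi$; off $\cO$ it is $t$. Where $\mathsf d_T<t$ the best branch is unique, and we put $w_T=T^{-1}\Psi-\id$. Elsewhere $w_T=0$. Finally, for $B$ of radius $\ell$ let $\mathsf E(B)=c_1t\ell^\sigma\mathsf m(B)$, with $c_1$ a small absolute constant.

\begin{lemma}\label{lem:order} For every light disc $B$ of radius $\ell$ there is $T$ such that, for all symmetric bumps $Z$ on $B$,
\[
\int_B(\mathsf d_T-Ct^2)_+\le\ell\,\mathsf E(B),\qquad\Big|\int Z:\mathsf S-\int w_T\cdot\div Z\Big|\le\mathsf E(B).
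\]
\end{lemma}

\begin{proof} We use induction on the scale, letting $C$ grow at each of the boundedly many steps.

Suppose first that $\mathsf m(B)\le L^{\gamma-\sigma}$, which is automatic at the smallest scale. Then $m=\int_{3B}\eps^2\le CL^{-\gamma}\mathsf m(B)\le CL^{-\sigma}$, so $\Psi$ has a single valued branch on $2B$. The rigidity theorem of \cite{FJM} states that, on a disc, the $L^2$ distance from a gradient to a suitable constant rotation is at most $C$ times its $L^2$ distance to $SO(2)$. So there is $T$ such that $w=T^{-1}\Psi-\id$ has mean zero and $\int_{2B}|\nabla w|^2\le Cm$. As $\nabla w$ is constant up to $O(1/L)$ on each triangle, the Riesz potential estimate gives $|w|+|\nabla w|=\tO(L^{-\sigma/2})\le t^2$ on $B$. Since $\mathsf S=-\sym\nabla w+O(|\nabla w|^2)$, both claims hold.

Now let $B$ be light, of radius $k\ell$, with $\mathsf m(B)>L^{\gamma-\sigma}$. Let $B_i$ be the discs of radius $\ell$ centered on $\frac\ell{10}\Z^2\cap2B$. Let $\chi_i$ be a smooth partition of unity on $B$ at scale $\ell$, subordinate to the discs $\frac15B_i$. Put $\mathsf E_i=\mathsf E(B_i)+1$. As $\sum\mathsf m(B_i)\le C\mathsf m(B)\log k$,
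\[
\mathsf E_*:=\sum_i\mathsf E_i\le Ck^{-\sigma}(\log k)\mathsf E(B)+Ck^2=o(\mathsf E(B))=o(tk\ell).
\]
So it is enough to prove the two claims with $C\mathsf E_*$ in place of $\mathsf E(B)$. A heavy $B_i$ has $\mathsf E_i\ge c_1t\ell$. A light $B_i$ comes with $T_i$ and $w_i=w_{T_i}$, and $\{\mathsf d_{T_i}=t\}$ has area at most $2\ell\,\mathsf E(B_i)/t\le2c_1\ell^2$ in it.

\emph{Matching neighbours.} Call two light discs adjacent if $\frac15B_i$ meets $\frac15B_{i'}$. On half of $\frac12B_i$ both $\mathsf d_{T_i}$ and $\mathsf d_{T_{i'}}$ are less than $t$. So, for some $j$, the complex affine map $T_i-e^{i\pi j/3}T_{i'}$ sends half of that disc to within $2t$ of $\Lambda$. The image disc then has radius $O(t)$. Thus $T_i$ and $T_{i'}$ agree modulo $\Gamma$ up to $O(t)$ on $B_i$.

Consider a connected family of light discs, and choose representatives modulo $\Gamma$ along a spanning tree with root $T_0$. All the $T_i$ are then within $Ck^3t=o(1)$ of $T_0$ on $3B$. Hence adjacent ones agree up to $O(t)$ on $B_i$, with no element of $\Gamma$ needed. On $3B$ we have $T_0^{-1}T_i=\id+a_i+O(1/\ell)$, where $a_i$ is an infinitesimal rigid motion. Where $\mathsf d_{T_i}<t$, we have $w_i+a_i=T_0^{-1}\Psi-\id+O(1/\ell)$ for the branch near $T_0$. So adjacent discs satisfy
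\begin{equation}\label{eq:match}
\int_{\frac12B_i}|(w_i+a_i)-(w_{i'}+a_{i'})|\le C\ell(\mathsf E_i+\mathsf E_{i'}).
\end{equation}
Let $\bar w=\sum\chi_i(a_i+\eta*w_i)$, where $\eta$ is a radial mollifier of radius $\ell/10$, and let $\mathsf g=\ell^{-2}\sum\mathsf E_i1_{B_i}$, the sum including heavy discs. Wherever the $\chi_i$ of the family add up to $1$, \eqref{eq:small}, \eqref{eq:match} and the induction hypothesis give
\[
|\sym\nabla\bar w|\le C\mathsf g+C\ell^{-1-\sigma},\qquad|\bar w-a_i|\le C\ell\mathsf g+Ct^2\ \text{ on }\tfrac15B_i .
\]

\emph{One rigid motion.} We use slicing, as in \cite{CCF}. For a triangle $y_1y_2y_3$ in $B$, let $\mathsf G(y)$ be the sum of the integrals of $\mathsf g$ over the six lines through two of the points $y,y_1,y_2,y_3$. By averaging, we can choose a nearly equilateral triangle of size comparable to $k\ell$ with $\int_B\mathsf G\le Ck\ell\,\mathsf E_*$. Note that $\ell\mathsf g(y)\le C\mathsf G(y)$, since nearby discs have comparable masses, and that the mean of $\mathsf G$ is $o(t)$.

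If $\mathsf G(y)<ct$, the six segments meet $\frac15B_i$ only for light discs. These discs all belong to the connected family met by the triangle, and we use this family. Along a segment with direction $\tau$, the derivative of $\bar w\cdot\tau$ is $\tau\cdot(\sym\nabla\bar w)\tau$. Integrate first along the sides of the triangle, and then from its vertices to $y$. We find an infinitesimal rigid motion $a_*$, independent of $y$ and of size $O(k^3t)$ on $B$, with $|\bar w-a_*|(y)\le C\mathsf G(y)+Ck\ell^{-\sigma}$. Since $k\ell^{-\sigma}\le t^2$,
\begin{equation}\label{eq:ai}
|a_i-a_*|\le C\mathsf G+Ct^2\quad\text{on }\tfrac15B_i\cap B\cap\{\mathsf G<ct\}.
\end{equation}
Choose $T$ with $T_0^{-1}T=\id+a_*+O(1/\ell)$ on $3B$. On the set in \eqref{eq:ai} we get $\mathsf d_T\le\mathsf d_{T_i}+C\mathsf G+Ct^2$. Where $\mathsf G\ge ct$ we have $\mathsf d_T\le C\mathsf G$. Integrating, we obtain the first claim.

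\emph{The second claim.} If some $B_i$ is heavy, then $t\ell\le C\mathsf E_*$ and each of the two integrals is small. Indeed, the first is $O((k\ell)^{1-\sigma})=O(t\ell)$ by \eqref{eq:small}, and the second is $O(t^2k\ell+\mathsf E_*)$ by the first claim.

If no $B_i$ is heavy, \eqref{eq:ai} holds without the condition $\mathsf G<ct$. Apply the induction hypothesis to each $\chi_iZ$. Infinitesimal rigid motions are orthogonal to $\div(\chi_iZ)$, so $\sum\nabla\chi_i=0$ and \eqref{eq:match} give
\[
\int Z:\mathsf S=\sum_i\int\chi_i(w_i+a_i-a_*)\cdot\div Z+O(\mathsf E_*).
\]
Where $\mathsf d_{T_i}+|a_i-a_*|<t/2$, we have $w_i+a_i-a_*-w_T=O(1/\ell)$. Elsewhere this difference is at most $C(\mathsf d_{T_i}-Ct^2)_++C\mathsf G$, by \eqref{eq:ai}. Since $|\div Z|\le C/(k\ell)$, the total error is $O(\mathsf E_*)$.
\end{proof}

\subsection{Proof of part (2)} The disc $B_*$ is light, and $\mathsf E(B_*)\le r^{1-2\sigma}$. Let $\zeta=\phi_0(\cdot/r)$, and let $Z$ be $r^2$ times the cofactor matrix of $\nabla^2\zeta$. This is a bounded multiple of a symmetric bump, and $\div Z=0$. Lemma \ref{lem:order} gives $\int Z:\mathsf S=O(r^{1-2\sigma})$, and Lemma \ref{lem:light} gives $\int Z:S=O(r^{1-2\sigma})$. By \eqref{eq:SS},
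\[
r^2\Big|\int\zeta\,\Delta\rho\Big|=\Big|\int(\rho-1)\tr Z\Big|\le Cr^{1-2\sigma}.
\]
The left side is at least $cr^4/L^2=cr^{1-3\sigma/2}$. This is a contradiction for large $N$, and Theorem \ref{th:main} is proved. \qed

\end{document}
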